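\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\MM}{\mathbf M}
\newcommand{\Map}{\mathfrak{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\toto}{\rightrightarrows}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1}\ \ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Function spaces of proper Lie groupoids and of orbispaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lie groupoid, orbifold, orbispace, mapping stack}

\begin{abstract}
W.~Chen showed that the $C^r$ maps from a compact orbifold to an orbifold form a Banach orbifold. We prove that the $C^r$ maps from any proper Lie groupoid with compact orbit space to any Lie groupoid form a Banach Lie groupoid (a Fr\'echet one if $r=\infty$). This groupoid presents the mapping stack, and the smooth maps are dense in it. Neither hypothesis on the domain can be dropped. We also answer a question of Chen by removing the two technical conditions from his structure theorem for maps between topological orbispaces.
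\end{abstract}

\maketitle

\section{Introduction}

The $C^r$ maps from a compact manifold to a manifold form a Banach manifold. Much of global analysis starts from this fact. One would like to keep it when the two manifolds are replaced by orbifolds, by quotients of Lie group actions, or in general by the stacks which Lie groupoids present. Maps then have automorphisms, so the structure to look for is an infinite dimensional Lie groupoid.

In this paper we construct such a groupoid whenever the domain is proper and has compact orbit space, with no condition on the target. We also settle a question about topological orbispaces which was left open in \cite{Ch}.

\medskip

{\it Earlier work on smooth mapping spaces.}
Chen proved that the $C^r$ maps from a compact orbifold to an orbifold form a Hausdorff, second countable Banach orbifold in which smooth maps are dense \cite[Theorem 1.4]{Ch}. Other constructions for a pair of orbifolds are due to Weinmann \cite{We}, to B.~Chen, Du and Liao \cite{CDL}, and most recently to Sugimoto \cite{Su}, who treats the classes $C^k$, $C^\infty$ and $W^{k,p}$. Haefliger \cite{Ha} obtained a Banach \'etale groupoid of continuous maps from a connected cocompact \'etale groupoid to a complete Riemannian \'etale groupoid.

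Roberts and Vozzo allowed the target to be any Lie groupoid. They presented the stack of smooth loops by a Fr\'echet Lie groupoid \cite{RV1}, and announced the same result with any compact manifold as domain \cite{RV2}. See also \cite{AGS} for the groupoid of strict maps from a compact manifold.

In each of these works, either the domain is a manifold or both groupoids are \'etale. As far as we know, no general result has been available for a domain with isotropy of positive dimension, or even for an orbifold domain and a target which is not \'etale. The difficulty is that a homomorphism into an \'etale groupoid is determined, up to discrete data, by its effect on objects, so that an exponential map provides charts. In general one has to solve the nonlinear equation $\varphi(gk)=\varphi(g)\varphi(k)$.

\medskip

{\it Earlier work on topological mapping spaces.}
Chen's other structure theorem \cite[Theorem 1.3]{Ch} says that the maps from a paracompact, locally compact, Hausdorff orbispace to an orbispace form an orbispace. Both orbispaces must satisfy two conditions. Condition (C1) is local connectedness. Condition (C2) asks that each component of the space of arrows between two charts project homeomorphically onto a component of its image. Whether these can be removed is asked in \cite[Remark 1.6(2)]{Ch}. Noohi \cite{No} showed that the mapping stack is topological when the domain has a presentation by compact spaces, and paratopological when it has one by locally compact spaces. Mapping groupoids of proper \'etale groupoids are studied in \cite{CPRST}.

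\medskip

{\it Summary of main results.}
Manifolds, including the arrow spaces of Lie groupoids, are Hausdorff, second countable and of bounded finite dimension, unless they are called Banach or Fr\'echet manifolds. Smoothness in Fr\'echet spaces is meant in the sense of Bastiani. A submersion is a map which, in suitable charts, is continuous linear with a continuous linear right inverse.

Let $G\toto M$ be a groupoid with source $s$ and target $t$. For an indexed collection $U=\{U_i\}$ of subsets of $M$, let $G_U$ be the groupoid with units $\bigsqcup_iU_i$ and arrows $\bigsqcup_{i,j}t^{-1}(U_i)\cap s^{-1}(U_j)$. We use the cocycle description of Hilsum--Skandalis morphisms \cite[II.4]{Ha}.

\begin{stmt}{Definition 1.1}
A map from $G$ to $H$ is a homomorphism $G_U\to H$, where $U$ is a collection of open sets whose union meets every orbit. An isomorphism between maps defined on $G_U$ and on $G_V$ is a homomorphism $G_{U\sqcup V}\to H$ which extends both. All these homomorphisms are required to be of class $C^r$ for Lie groupoids, and continuous for topological groupoids.
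\end{stmt}

Families of $C^r$ maps form a stack $\Map^r(G,H)$, recalled in \S2.2, which depends only on the Morita classes of $G$ and $H$. The following is our principal result.

\begin{stmt}{Theorem 1.2}
Let $G$ be a proper Lie groupoid with compact orbit space, let $H$ be any Lie groupoid, and let $0\le r\le\infty$.
\begin{itemize}
\item[(1)] The stack $\Map^r(G,H)$ is presented by a Lie groupoid $\MM^r(G,H)$. Its spaces of objects and arrows are Hausdorff, second countable manifolds, modelled on Banach spaces if $r<\infty$ and on Fr\'echet spaces if $r=\infty$.
\item[(2)] The smooth maps are dense in the space of objects.
\item[(3)] If $H$ is \'etale, so is $\MM^r(G,H)$. If $H$ is proper and \'etale, so is $\MM^r(G,H)$.
\end{itemize}
\end{stmt}

Both assumptions on $G$ are needed.

\begin{stmt}{Theorem 1.3}
Let $0\le r\le\infty$.
\begin{itemize}
\item[(1)] If $G$ is proper and its orbit space is not compact, then no Banach Lie groupoid presents $\Map^r(G,\R)$.
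\item[(2)] There are \'etale Lie groupoids $G$ and $H$, the orbit space of $G$ being a point, such that no Fr\'echet Lie groupoid presents $\Map^r(G,H)$.
\end{itemize}
\end{stmt}

Following \cite[Definition 1.1]{Ch}, we call an \'etale topological groupoid an \emph{orbispace groupoid} if its space of units is a disjoint union of open sets, over each of which it is the action groupoid of a discrete group.

\begin{stmt}{Theorem 1.4}
Let $G$ be an \'etale groupoid whose spaces of units and arrows are locally compact Hausdorff, and whose orbit space $X$ is paracompact Hausdorff. Let $H$ be any \'etale topological groupoid.
\begin{itemize}
\item[(1)] The groupoid of maps from $G$ to $H$ is equivalent to the underlying groupoid of an \'etale topological groupoid $\MM(G,H)$, whose Morita class depends only on those of $G$ and $H$.
\item[(2)] If $H$ is an orbispace groupoid, then so is the restriction of $\MM(G,H)$ to an open set meeting every orbit.
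\item[(3)] If $X$ is compact, then $\MM(G,H)$ presents the stack of continuous families of maps.
\end{itemize}
\end{stmt}

\noindent{\bf Remark 1.5}\
(1) For orbifolds, Theorem 1.2 is the groupoid form of \cite[Theorem 1.4]{Ch}. For a manifold domain and $r=\infty$, it gives the result announced in \cite{RV2}. The new cases include maps from a compact orbifold to the quotient stack of any Lie group action. They also include maps from the quotient stack of a closed manifold by a compact Lie group to any target.

\smallskip

(2) The main step is to show that the homomorphisms $G_U\to H$ form a split submanifold of a function space. Correcting approximate homomorphisms by averaging goes back to Grove, Karcher and Ruh \cite{GKR}. It was carried over to proper groupoids by Zung \cite{Zu}, and developed by Trentinaglia \cite{Tr}. Our projection $P$ is a linearized form of this average, of the kind used to prove the vanishing of deformation cohomology \cite{CMS}. C\'ardenas \cite{Ca} studies deformations of homomorphisms by cohomological methods.

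Instead of iterating the average, we solve a contraction problem separately on each target fibre. Uniqueness forces the solutions to fit together into a homomorphism. One $C^0$-neighbourhood then serves for all $r$, which gives both the Fr\'echet charts and the density statement. The regularity argument is a variant of the fibre contraction method of Hirsch and Pugh \cite{HP}. Assembling spaces of homomorphisms over all covers is the scheme of \cite{Ch,No,RV1}.

\smallskip

(3) We do not treat Sobolev classes, nor Lie groupoids $H$ with non-Hausdorff arrow space. Properness alone does not pass from $H$ to $\MM^r(G,H)$: for a compact Lie group $H$, the isotropy groups are gauge groups.

\smallskip

(4) The domains in \cite[Theorem 1.3]{Ch} satisfy the hypotheses of Theorem 1.4. Indeed, two arrows between the same charts with the same source differ by an element of a local group, so they lie on disjoint local sections, and the arrow space is Hausdorff. Conditions (C1) and (C2) are not assumed on either side.

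Chen's description of maps relies on those two conditions, and we replace it by Definition 1.1. As in \cite{Ch}, our topology allows conditions on infinitely many charts at once. However, \cite{Ch} treats homomorphisms between local groups as discrete parameters, while we use the compact-open topology on them, as part (3) of the theorem requires. This makes a difference when the local groups of the domain are not finitely generated.

\medskip

Section 2 sets up the function spaces and the mapping stack. Section 3 begins with three lemmas in \S3.1, which contain the analysis. Theorems 1.2, 1.3 and 1.4 are then proved in \S3.2, \S3.3 and \S3.4.

\section{Maps between groupoids}

\subsection{Functions on relatively compact open sets}

A \emph{domain} is a relatively compact open subset $\Omega$ of a manifold $\widehat\Omega$. No regularity of the boundary is assumed. Choose finitely many smooth vector fields $\xi_i$ on $\widehat\Omega$ which span the tangent space at each point of $\overline\Omega$. For a word $I=(i_1,\dots,i_n)$ put $\xi_I=\xi_{i_1}\cdots\xi_{i_n}$, and for $r<\infty$ put
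\[
\|u\|_r=\max_{|I|\le r}\ \sup_\Omega|\xi_Iu| .
\]
Let $\C^r(\Omega)$ be the closure, in this norm, of the restrictions to $\Omega$ of smooth functions on $\widehat\Omega$. The functions take values in a Euclidean space, which we omit from the notation.

The space $\C^r(\Omega)$ is a separable Banach space, and it does not depend on the $\xi_i$. It contains the restriction of every $C^r$ function defined near $\overline\Omega$. Let $\C^\infty(\Omega)=\bigcap_r\C^r(\Omega)$, a separable Fr\'echet space.

\begin{stmt}{Lemma 2.1.1}
Let $\Omega$, $\Omega'$ be domains and $0\le r\le\infty$.
\begin{itemize}
\item[(a)] If $b$ is a smooth map from a neighbourhood of $\overline{\Omega'}$ to $\widehat\Omega$ with $b(\Omega')\subset\Omega$, then $u\mapsto u\circ b$ is a continuous linear map $\C^r(\Omega)\to\C^r(\Omega')$.
\item[(b)] If $K$ is smooth on an open subset $O$ of a Euclidean space, then $u\mapsto K\circ u$ is a smooth map from $\{u\in\C^r(\Omega):\overline{u(\Omega)}\subset O\}$ to $\C^r(\Omega)$.
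\item[(c)] If $B\subset\widehat\Omega$ is a domain and $\chi\in C^\infty_c(B)$, then $u\mapsto\chi u$ is a continuous linear map $\C^r(B\cap\Omega)\to\C^r(\Omega)$.
\end{itemize}
\end{stmt}

\begin{pf}
The chain and product rules give the required estimates, because all coefficients are bounded on the compact closures. They also show that $\C^r(\Omega)$ is an algebra with continuous product, and Taylor's formula then gives the smoothness in (b). Each operation takes restrictions of smooth functions to restrictions of smooth functions, so it preserves the closures.
\end{pf}

By (c) and a partition of unity, convergence in $\C^r(\Omega)$ and smoothness of a map into $\C^r(\Omega)$ can be tested near each point of $\overline\Omega$.

\subsection{Families of maps}

Let $G\toto M$ and $H\toto N$ be Lie groupoids. We fix a closed embedding of the arrow space $H$ in $\R^m$, and identify $N$ with the set of units of $H$.

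Let $S$ be a Fr\'echet manifold and $Q$ a manifold. A function on an open subset of $S\times Q$ is \emph{of class $C^{\infty,r}$} if, on small products $S'\times B$ with $B$ a domain, it is given by a smooth map $S'\to\C^r(B)$. For maps into $H$ this does not depend on the embedding, by Lemma 2.1.1(b). If $S$ is a point it means $C^r$. If $S$ is finite dimensional and $r=\infty$ it means smooth.

Regard $S$ as a groupoid with only unit arrows. An \emph{$S$-family} is a homomorphism $(S\times G)_\W\to H$ of class $C^{\infty,r}$, where $\W$ is a collection of open subsets of $S\times M$ whose union meets every orbit. Isomorphisms are defined as in Definition 1.1, and are also of class $C^{\infty,r}$.

Isomorphisms $\theta$ over $\W\sqcup\W'$ and $\theta'$ over $\W'\sqcup\W''$ are composed by the rule
\[
(\theta\theta')(g)=\theta(gb^{-1})\,\theta'(b).\tag{2.2.1}
\]
Here $g$ is an arrow from $\W''$ to $\W$, and $b$ is any arrow from $s(g)$ to $\W'$. The result does not depend on $b$. Locally $b$ can be taken from a smooth section of $s$, so $\theta\theta'$ is of class $C^{\infty,r}$.

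Families glue along open covers of $S$, by taking the disjoint union of the collections $\W$. They therefore form a stack $\Map^r(G,H)$ over Fr\'echet manifolds. For $r=\infty$ and finite dimensional $S$, it is the Hom-stack of \cite{RV2}.

Two Morita equivalent groupoids are the restrictions of their linking groupoid to complementary open sets of units, each of which meets every orbit. Translation by local sections of $s$ shows that a family for a linking groupoid, in either variable, is isomorphic to a family for each of the two restrictions. So the stack depends only on the Morita classes.

A Lie groupoid $\MM_1\toto\MM_0$ \emph{presents} the stack if there are functors, natural in $S$, from the groupoid of smooth maps $S\to\MM$ to the groupoid of $S$-families, such that
\begin{itemize}
\item each of these functors is fully faithful;
\item each family is, locally on $S$, isomorphic to one in the image.
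\end{itemize}
This determines $\MM$ up to Morita equivalence. For topological groupoids we use the same definitions, with $S$ any topological space and all maps continuous.

From here to the end of \S3.2, $G$ is proper with compact orbit space. Fix a countable base of domains in $M$. A \emph{finite cover} is a finite list $U=(U_1,\dots,U_n)$ of members of the base whose union meets every orbit. We also write $U$ for $\bigsqcup U_i$.

Let $\widehat G_U\toto\widehat M_U$ be the pull-back of $G$ to $n$ disjoint copies of $M$. It is proper, so $G_U$ is a domain in $\widehat G_U$. We set
\[
\Hom^r(G_U,H)=\{\varphi\in\C^r(G_U):\varphi\text{ is a homomorphism into }H\subset\R^m\}.
\]
This is a closed subset of $\C^r(G_U)$. The next lemma shows that isomorphisms automatically behave well at the boundary.

\begin{stmt}{Lemma 2.2.1}
Let $U,V$ be finite covers and $W=U\sqcup V$. There are a domain $\Omega'$ with $\overline{\Omega'}\subset G_W$ and a smooth map
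\[
\Lambda:\C^r(G_U)\times\C^r(\Omega')\times\C^r(G_V)\to\C^r(G_W)
\]
with the following property. If $\theta:G_W\to H$ is a $C^r$ homomorphism whose restrictions to $G_U$ and $G_V$ lie in $\C^r(G_U)$ and $\C^r(G_V)$, then $\theta=\Lambda(\theta|_{G_U},\theta|_{\Omega'},\theta|_{G_V})$.
\end{stmt}

\begin{pf}
Let $g_0\in\overline{G_W}$. Its source lies in $\overline U$ or in $\overline V$, say in $\overline U$. Since $U$ meets every orbit, $s:\widehat G_U\to\widehat M_U$ has a smooth section $b$ near $s(g_0)$ such that $t\circ b$ takes values in a compact subset of $U$. Choose a section $b'$ near $t(g_0)$ in the same way.

For $g$ near the closure of a small domain $B\ni g_0$, the arrow $g'=b'(tg)\,g\,b(sg)^{-1}$ depends smoothly on $g$ and stays in a compact subset of $G_W$. If $g\in B\cap G_W$, then each of $b(sg)$ and $b'(tg)$ lies in $G_U$ or $G_V$, and
\[
\theta(g)=\theta(b'(tg))^{-1}\,\theta(g')\,\theta(b(sg)).\tag{2.2.2}
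\]
Cover $\overline{G_W}$ by finitely many such $B$, and let $\Omega'$ contain the corresponding compact sets. The product $h_1^{-1}h_2h_3$ is defined on a closed submanifold of $(\R^m)^3$, and we extend it smoothly to all of $(\R^m)^3$. Define $\Lambda$ by patching the right-hand sides of (2.2.2) with a partition of unity. It is smooth by Lemma 2.1.1.
\end{pf}

\section{Structure of the mapping groupoids}

\subsection{Three preliminary lemmas}

Fix a finite cover $U$, and write $\Omega=G_U$, $\widehat G=\widehat G_U$ and $\widehat M=\widehat M_U$.

Choose a smooth left invariant family of positive densities $\lambda^x$ on the fibres $t^{-1}(x)\subset\widehat G$. As the orbit space is compact, there is a function $c_0\in C^\infty_c(U)$, $c_0\ge0$, which is positive somewhere on each orbit. By properness, $x\mapsto\int c_0(sl)\,d\lambda^x(l)$ is smooth. It is also positive and invariant. Divide $c_0$ by it to obtain $c$, and put $\mu^x=(c\circ s)\lambda^x$.

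The $\mu^x$ are compactly supported probability measures, and left translation by $g$ takes $\mu^{s(g)}$ to $\mu^{t(g)}$. For $x\in U$, the support of $\mu^x$ lies in $\Omega$.

We add an isolated base point to each fibre. Let $\Sigma=U\sqcup\Omega$, a domain in $\widehat\Sigma=\widehat M\sqcup\widehat G$. Let $j:\widehat\Sigma\to\widehat G$ be the unit map on $\widehat M$ and the identity on $\widehat G$, and let $\pi=t\circ j$. For $x\in U$, the fibre $F_x=\pi^{-1}(x)\cap\Sigma$ consists of the point $x$, now written $*$, and the arrows of $\Omega$ with target $x$. We regard $\mu^x$ as a measure on $F_x$ with no mass at $*$. Let $\Sigma^{[2]}=\bigcup_xF_x\times F_x$, a domain in $\widehat\Sigma\times_{\widehat M}\widehat\Sigma$.

To define the norms on $\Sigma$, take vector fields $\xi_i$ on $\widehat G$ which are $t$-related to vector fields on $\widehat M$, and extend them to $\widehat\Sigma$ by the latter. Vertical fields and lifts of fields on $\widehat M$ give a finite spanning family of this kind. Each $\xi=\xi_i$ acts on the fibre product as $(\xi,\xi)$. Its local flow takes fibres to fibres, and differentiating along the flow gives
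\[
\xi\int h(l,k)\,d\mu(l)=\int\big((\xi,\xi)h\big)(l,k)\,d\mu(l)+\int h(l,k)\,d(L_\xi\mu)(l).\tag{3.1.1}
\]
Here $L_\xi\mu$ is a smooth family of signed densities supported in the support of $c\circ s$, and the same formula applies to it. Hence integration against $\mu$, or against any of its iterated Lie derivatives, is a continuous linear map $\C^r(\Sigma^{[2]})\to\C^r(\Sigma)$.

Let $K$ be a smooth $\R^m$-valued function on an open subset of $(\R^m)^3\times\R^q$. For $a:\Sigma\to\R^m$ and $z:\Sigma^{[2]}\to\R^q$ put
\[
T(a,z)(k)=\int_{F_x}K\big(a(*),a(k),a(l),z(l,k)\big)\,d\mu^x(l),\qquad k\in F_x .\tag{3.1.2}
\]
The operator $T$ is smooth on the spaces $\C^r$, wherever the arguments of $K$ stay in a compact subset of its domain. For fixed $z$, it also acts on each space $C_b(F_x)$ of bounded continuous $\R^m$-valued functions.

\begin{stmt}{Lemma 3.1.1}
Let $a_0\in\C^0(\Sigma)$ and $z_0\in\C^0(\Sigma^{[2]})$ be such that the arguments of $K$ stay in a compact subset of its domain. Suppose that $T(a_0,z_0)=a_0$, and that the derivative $D_aT(a_0,z_0)$ vanishes on $C_b(F_x)$ for every $x$. Then for all sufficiently small $\varepsilon$ and all $0<\varepsilon'<\varepsilon$, there is $\eta>0$ such that the following hold for $z\in\C^0(\Sigma^{[2]})$ with $\|z-z_0\|_0<\eta$.
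\begin{itemize}
\item[(a)] For each $x$, the map $T(\cdot,z)$ has exactly one fixed point in the closed $\varepsilon$-ball about $a_0|_{F_x}$ in $C_b(F_x)$.
\item[(b)] These fixed points are the restrictions of a function $A(z)\in\C^0(\Sigma)$, and $\|A(z)-a_0\|_0\le\varepsilon'$.
\item[(c)] For every $r\le\infty$, $A$ is a smooth map from $\{z\in\C^r(\Sigma^{[2]}):\|z-z_0\|_0<\eta\}$ to $\C^r(\Sigma)$.
\end{itemize}
\end{stmt}

\begin{pf}
Writing $K_1,K_2,K_3$ for the first three partial derivatives of $K$, we have
\[
(D_aT(a,z)u)(k)=\int\big(K_1u(*)+K_2u(k)+K_3u(l)\big)\,d\mu^x(l).
\]
The second derivatives of $K$ are bounded near the compact set in question. So the norm of this operator on $C_b(F_x)$ is at most $C(\|a-a_0\|_0+\|z-z_0\|_0)$, with $C$ independent of $x$. Take $\varepsilon$ and then $\eta$ so small that this bound is at most $\frac12$ for $\|a-a_0\|_0\le\varepsilon$, and that $\|T(a_0,z)-a_0\|_0\le\varepsilon'/2$. Then $T(\cdot,z)$ is a contraction of the closed $\varepsilon$-ball, both in $\C^0(\Sigma)$ and in each $C_b(F_x)$. This gives (a) and (b). The implicit function theorem gives (c) for $r=0$.

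Now let $I$ be a word of length $n\ge1$, and let $a,z\in\C^n$. Repeated use of (3.1.1) gives
\[
\xi_IT(a,z)=D_aT(a,z)(\xi_Ia)+E_I(a,z).\tag{3.1.3}
\]
The remainder $E_I$ is a finite sum of integrals against $\mu$ and its Lie derivatives. Each integrand is a derivative of $K$ applied to derivatives of $a$ of order less than $n$ and derivatives of $z$ of order at most $n$. So $E_I$ is a smooth map from an open subset of $\C^{n-1}\times\C^n$ to $\C^0$.

Let $z\in\C^r$. Choose a smooth $a_1$ in the $\varepsilon$-ball, and put $a_{\nu+1}=T(a_\nu,z)\in\C^r$. We show by induction that $a_\nu$ converges in $\C^n$ for each finite $n\le r$. This holds for $n=0$. If it holds for $n-1$, then for $|I|=n$ the functions $u_\nu=\xi_Ia_\nu$ satisfy
\[
u_{\nu+1}=L_\nu u_\nu+E_I(a_\nu,z),\qquad L_\nu=D_aT(a_\nu,z).
\]
The operators $L_\nu$ have norm at most $\frac12$ on $\C^0$, and they converge in norm to $L=D_aT(A(z),z)$. The remainders converge in $\C^0$ to $E_I(A(z),z)$. With $u=(1-L)^{-1}E_I(A(z),z)$ we get
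\[
\|u_{\nu+1}-u\|_0\le\tfrac12\|u_\nu-u\|_0+o(1),
\]
so $u_\nu\to u$. This completes the induction. Thus $A(z)\in\C^r$, and
\[
\xi_IA(z)=\big(1-D_aT(A(z),z)\big)^{-1}E_I(A(z),z).\tag{3.1.4}
\]
If $A$ is smooth from $\C^{n-1}$ to $\C^{n-1}$, then the right-hand side of (3.1.4) is smooth from $\C^n$ to $\C^0$. The operators $\xi_I$ with $|I|\le n$ embed $\C^n$ as a closed subspace of a finite product of copies of $\C^0$. So $A$ is smooth from $\C^n$ to $\C^n$. This proves (c) for all finite $r$, and hence for $r=\infty$.
\end{pf}

We next extend the division map of $H$ to an open set in Euclidean space. Let $\varpi$ be a tubular retraction onto $H\subset\R^m$. Let $\tau(y_0,y_1)$ be the point of the closed submanifold $t^{-1}(t(\varpi y_0))\subset H$ nearest to $y_1$. Since $t$ is a submersion, $\tau$ is well defined and smooth on a neighbourhood in $(\R^m)^2$ of the set of pairs of arrows with equal targets. Put
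\[
\Delta(y_0,y_1,y_2)=\tau(y_0,y_1)^{-1}\tau(y_0,y_2)\in H.
\]
Wherever it is defined, $\Delta$ satisfies
\[
\begin{gathered}
\Delta(y_0,y_1,y_2)\,\Delta(y_0,y_2,y_3)=\Delta(y_0,y_1,y_3),\\
\Delta(h_0,h_1,h_2)=h_1^{-1}h_2\quad\text{if }h_0,h_1,h_2\in H\text{ have the same target.}
\end{gathered}\tag{3.1.5}
\]

Let $F=F_x$. Call $\psi:F\times F\to H$ \emph{multiplicative} if $\psi(g,l)\psi(l,k)$ is defined and equal to $\psi(g,k)$ for all $g,l,k$. For any $D:F\times F\to\R^m$ write
\[
D[l;g,k]=\big(D(l,l),D(l,g),D(l,k)\big),\qquad(\rho_lD)(g,k)=\Delta(D[l;g,k]).
\]
By (3.1.5), $\rho_lD$ is multiplicative where it is defined, and $\rho_l\psi=\psi$ for multiplicative $\psi$.

Let $\psi$ be multiplicative, bounded and continuous. For bounded continuous $u:F\times F\to\R^m$ put
\[
(p^\psi_lu)(g,k)=d\Delta_{\psi[l;g,k]}\big(u[l;g,k]\big),\qquad P^\psi u=\int_Fp^\psi_lu\,d\mu^x(l).
\]
Thus $p^\psi_l$ is the derivative of $\rho_l$ at $\psi$. Call $u$ a \emph{$\psi$-cocycle} if $p^\psi_lu=u$ for all $l\in F$.

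\begin{stmt}{Lemma 3.1.2}
\begin{itemize}
\item[(a)] $P^\psi$ is a projection onto the space of $\psi$-cocycles.
\item[(b)] The derivative at $\psi$ of a curve of multiplicative functions is a $\psi$-cocycle.
\item[(c)] A $\psi$-cocycle which vanishes on $\{*\}\times F$ is zero.
\end{itemize}
\end{stmt}

\begin{pf}
We have $\rho_{l'}\rho_l=\rho_l$. At a given point $(g,k)$ this identity involves only finitely many values of the argument, so we may differentiate it at $\psi$. We get $p^\psi_{l'}p^\psi_l=p^\psi_l$. Integrating over $l$ shows that $P^\psi u$ is a cocycle. Since $\mu^x$ has mass one, $P^\psi$ fixes every cocycle. This proves (a). Part (b) follows by differentiating $\rho_lD=D$. For (c), note that $p^\psi_*u$ depends only on the restriction of $u$ to $\{*\}\times F$.
\end{pf}

For $w:\Omega\to\R^m$, define $\widetilde w$ on $\Sigma^{[2]}$ by
\[
\widetilde w(g,k)=w\big(j(g)^{-1}j(k)\big).
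\]
If $\varphi$ is a homomorphism, then $\widetilde\varphi$ is multiplicative on each fibre. Fix $\varphi_0\in\Hom^0(G_U,H)$, and define $(Pw)(k)=(P^{\widetilde\varphi_0}\widetilde w)(*,k)$ for $k\in\Omega$. Explicitly,
\[
(Pw)(k)=\int d\Delta_{(\varphi_0(1_{sl}),\,\varphi_0(l^{-1}),\,\varphi_0(l^{-1}k))}\big(w(1_{sl}),w(l^{-1}),w(l^{-1}k)\big)\,d\mu^{t(k)}(l).\tag{3.1.6}
\]
If $\varphi_0\in\C^r(\Omega)$, then $P$ is a continuous linear operator on $\C^r(\Omega)$. The following lemma is the heart of the proof.

\begin{stmt}{Lemma 3.1.3}
The operator $P$ is a projection. Moreover, there are $\varepsilon,\eta>0$ and maps $R_1,R_2$ from $\mathcal B=\{w\in\C^0(\Omega):\|w-\varphi_0\|_0<\eta\}$ to $\Hom^0(G_U,H)$ with the following properties.
\begin{itemize}
\item[(a)] $R_1(w)$ is the only continuous homomorphism $\varphi$ with $\|\varphi-\varphi_0\|_0\le\varepsilon$ and $P\varphi=Pw$, and it satisfies $\|\varphi-\varphi_0\|_0<\varepsilon$. If $\varphi_0\in\C^r(\Omega)$, then $R_1$ maps $\mathcal B\cap\C^r(\Omega)$ smoothly to $\C^r(\Omega)$.
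\item[(b)] $R_2(\varphi_0)=\varphi_0$. For every $r\le\infty$, and whatever the regularity of $\varphi_0$, the map $R_2$ sends $\mathcal B\cap\C^r(\Omega)$ smoothly to $\C^r(\Omega)$.
\end{itemize}
\end{stmt}

\begin{pf}
On each fibre we look for a continuous multiplicative function $D$ which solves
\[
P^{\psi}(\widetilde w-D)=0,\qquad\text{where }\psi=\widetilde\varphi_0\text{ in case 1, and }\psi=D\text{ in case 2.}\tag{3.1.7}
\]
The two cases will give $R_1$ and $R_2$, and we treat them together.

\smallskip

{\it Step 1: a fixed point problem.}
Let $a_0=\varphi_0\circ j$. For $a$ uniformly close to $a_0$ put
\[
D_a(g,k)=\Delta(a(*),a(g),a(k)),\qquad \nu(a)=D_a(*,\cdot).
\]
By (3.1.5), $D_a$ is multiplicative. A multiplicative $D$ equals $D_a$ for $a=D(*,\cdot)$. In particular $D_{a_0}=\widetilde\varphi_0$ and $\nu(\nu(a))=\nu(a)$. Define
\[
T(a)=\nu(a)+\big(P^\psi(\widetilde w-D_a)\big)(*,\cdot),
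\]
with $\psi=\widetilde\varphi_0$ in case 1 and $\psi=D_a$ in case 2.

The triple $D_a[l;*,k]$ is a smooth function of $a(*)$, $a(k)$ and $a(l)$, and $\mu^x$ has mass one. So $T$ has the form (3.1.2), with
\[
z(l,k)=\big(\widetilde w[l;*,k],\,\widetilde\varphi_0[l;*,k]\big)\ \text{ in case 1},\qquad z(l,k)=\widetilde w[l;*,k]\ \text{ in case 2}.
\]
Let $z_0$ correspond to $w=\varphi_0$. The compactness hypothesis of Lemma 3.1.1 holds because $\varphi_0$ is bounded and $H$ is closed in $\R^m$. Clearly $T(a_0,z_0)=a_0$.

Let $\dot D$ be the derivative of $D_a$ at $a_0$ in some direction in $C_b(F_x)$. By Lemma 3.1.2(b) it is a $\widetilde\varphi_0$-cocycle. The corresponding derivative of $T$ at $(a_0,z_0)$ is therefore
\[
\dot D(*,\cdot)-(P^{\widetilde\varphi_0}\dot D)(*,\cdot)=0.
\]
In case 2 the variation of $\psi$ contributes nothing, because $\widetilde w-D_a$ vanishes at this point. So Lemma 3.1.1 applies.

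\smallskip

{\it Step 2: fixed points are solutions.}
If $D$ solves (3.1.7), then $D(*,\cdot)$ is a fixed point of $T$. Conversely, let $a$ be a fixed point within $\varepsilon$ of $a_0$. Put
\[
u=P^\psi(\widetilde w-D_a),\qquad e=u(*,\cdot),\qquad a'=\nu(a).
\]
Then $a=a'+e$ and $\nu(a'+e)=a'=\nu(a')$. Hence
\[
\int_0^1d\nu_{a'+\sigma e}(e)\,d\sigma=0.
\]
Since $u$ is a $\psi$-cocycle, $d\nu_{\psi(*,\cdot)}(e)=(p^\psi_*u)(*,\cdot)=e$. The functions $a'+\sigma e$ and $\psi(*,\cdot)$ all lie within $C\varepsilon$ of $a_0$, and $d\nu$ is Lipschitz there, uniformly in $x$. It follows that $\|e\|_0\le C'\varepsilon\|e\|_0$. So $e=0$ if $\varepsilon$ is small. By Lemma 3.1.2(c) we get $u=0$. Thus $D_a$ solves (3.1.7), and $a=D_a(*,\cdot)$.

Choose $\varepsilon'$ so that $\|a-a_0\|_0\le\varepsilon'$ implies $\|D_a-\widetilde\varphi_0\|_0\le\varepsilon/2$, and then choose $\eta$ by Lemma 3.1.1. We conclude that for $w\in\mathcal B$ and $x\in U$, equation (3.1.7) has exactly one continuous multiplicative solution $D^x$ on $F_x\times F_x$ within $\varepsilon$ of $\widetilde\varphi_0$. It lies within $\varepsilon/2$ of $\widetilde\varphi_0$, and $D^x(*,\cdot)=A(z)|_{F_x}$.

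\smallskip

{\it Step 3: the solutions define a homomorphism.}
Let $g\in\Omega$ be an arrow from $x'$ to $x$, and define $L_g:F_{x'}\to F_x$ by $L_g(k)=g\,j(k)$. This map takes $\mu^{x'}$ to $\mu^x$. Therefore pull-back by $L_g\times L_g$ satisfies
\[
L_g^*(P^\psi u)=P^{L_g^*\psi}(L_g^*u).
\]
Also $L_g^*\widetilde w=\widetilde w$ and $L_g^*\widetilde\varphi_0=\widetilde\varphi_0$. So $L_g^*D^x$ is a continuous multiplicative solution of (3.1.7) over $x'$, and it lies within $\varepsilon$ of $\widetilde\varphi_0$. By uniqueness, $L_g^*D^x=D^{x'}$.

Put $\varphi(k)=D^{t(k)}(*,k)$ for $k\in\Omega$, so that $\varphi=A(z)|_\Omega$. Evaluating the last identity at $(*,k)$ gives $D^x(g,gk)=\varphi(k)$. Taking $g=1_x$ gives $D^x(l,k)=D^x(jl,jk)$. Together these say that $D^x=\widetilde\varphi$ on $F_x\times F_x$. By multiplicativity,
\[
\varphi(gk)=D^x(1_x,gk)=D^x(1_x,g)\,D^x(g,gk)=\varphi(g)\varphi(k).
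\]
So $\varphi$ is a homomorphism. We call it $R_1(w)$ in case 1 and $R_2(w)$ in case 2.

The function $P^{\widetilde\varphi_0}\widetilde w$ is also invariant under all $L_g^*$, for every $w\in\C^0(\Omega)$. By the same argument it equals $\widetilde{Pw}$. Hence $P^2=P$, by Lemma 3.1.2(a). Moreover, for $D=\widetilde\varphi$, case 1 of (3.1.7) is equivalent to $P\varphi=Pw$. This gives the characterization in (a). Uniqueness also gives $R_2(\varphi_0)=\varphi_0$.

The smoothness statements follow from Lemma 3.1.1(c). Indeed $w\mapsto z$ is continuous and affine on $\C^r$ by Lemma 2.1.1(a), and in case 2 it does not involve $\varphi_0$.
\end{pf}

\subsection{Proof of Theorem 1.2}

We first describe the spaces of homomorphisms and the maps between them.

\begin{stmt}{Proposition 3.2.1}
Let $U,V$ be finite covers and $0\le r\le\infty$.
\begin{itemize}
\item[(a)] $\Hom^r(G_U,H)$ is a split submanifold of $\C^r(G_U)$. Near any point $\varphi_0$, the map $\varphi\mapsto P(\varphi-\varphi_0)$ is a chart with values in the image of $P$.
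\item[(b)] Restriction $\Hom^r(G_{U\sqcup V},H)\to\Hom^r(G_U,H)$ is a submersion. It is a local diffeomorphism if $H$ is \'etale.
\end{itemize}
\end{stmt}

\begin{pf}
(a) Split $\C^r(G_U)=Z\oplus\ker P$, where $Z$ is the image of $P$. Consider the open set
\[
\{w:\|w-\varphi_0\|_0<\varepsilon,\ \|P(w-\varphi_0)\|_0<\eta\}.
\]
By Lemma 3.1.3(a), the homomorphisms in this set are exactly the $R_1(\varphi_0+u)$ with $u\in Z$ and $\|u\|_0<\eta$. Moreover $P(R_1(\varphi_0+u)-\varphi_0)=u$. So, after translation by $-\varphi_0$, they form the graph of a smooth map from an open subset of $Z$ to $\ker P$.

(b) Let $W=U\sqcup V$ and $\theta_0\in\Hom^r(G_W,H)$. The manifold structures come from the ambient spaces, so we are free to choose the measures which define the charts. For $W$ choose the function $c$ with support in $U$, and for $U$ use the restriction of the same data. Let $P_W$ and $P_U$ be the projections at $\theta_0$ and at its restriction, with images $Z_W$ and $Z_U$.

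For $k\in G_U$, all the arrows which occur in (3.1.6) lie in $G_U$. Hence $(P_Ww)|_{G_U}=P_U(w|_{G_U})$. In the charts of (a), our map is therefore the linear restriction map $Z_W\to Z_U$. Since $\widehat G_U$ is open and closed in $\widehat G_W$, extension by zero $u\mapsto\bar u$ is continuous from $\C^r(G_U)$ to $\C^r(G_W)$. The map $u\mapsto P_W\bar u$ is then a continuous linear right inverse.

Now let $H$ be \'etale. A tangent vector $v$ at $\theta_0$ is a homomorphism $G_W\to TH$. Suppose it vanishes on $G_U$. For an arrow $g$ with source in $U$ we have $ds(v(g))=0$, so $v(g)=0$, and so $v$ vanishes at the unit $1_{t(g)}$. Every unit arises in this way. Using the injectivity of $ds$ again, we get $v=0$. So $Z_W\to Z_U$ is injective, and hence an isomorphism.
\end{pf}

\begin{pf}[Proof of Theorem 1.2]
(1) Define
\[
\MM_0=\bigsqcup_U\Hom^r(G_U,H),\qquad \MM_1=\bigsqcup_{U,V}\Hom^r(G_{U\sqcup V},H),
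\]
where $U$ and $V$ run over the countably many finite covers. These are Hausdorff, second countable manifolds of the stated type. The target and source of an element of $\MM_1$ are its restrictions to $G_U$ and $G_V$. Both maps are submersions by Proposition 3.2.1.

A smooth map $S\to\MM_0$ defines an $S$-family by evaluation, and a smooth map $S\to\MM_1$ defines an isomorphism of two such families. We claim that every isomorphism $\theta$ between two such families comes from a unique smooth map $S\to\MM_1$. This is local on $S$, so we may suppose that the families are given by smooth maps into $\Hom^r(G_U,H)$ and $\Hom^r(G_V,H)$. Let $\Omega'$ be as in Lemma 2.2.1. As $\overline{\Omega'}\subset G_{U\sqcup V}$, the restriction of $\theta$ is a smooth map $S\to\C^r(\Omega')$. By that lemma, $\theta$ is a smooth map $S\to\C^r(G_{U\sqcup V})$. It takes values in the submanifold $\Hom^r(G_{U\sqcup V},H)$, and the claim follows.

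Taking $S$ to be a point, we see that $\MM_1\toto\MM_0$ is a groupoid under (2.2.1). Now take $S$ to be $\MM_0$, $\MM_1$ and the manifold $\MM_1\times_{\MM_0}\MM_1$ in turn. Apply the claim to the identity of the tautological family, to the inverse of the tautological isomorphism, and to the composite of the two tautological isomorphisms. This shows that unit, inverse and multiplication are smooth. So we have a Lie groupoid $\MM^r(G,H)$, and the functors to the groupoids of families are fully faithful.

Finally, let $\Phi$ be an $S$-family over $\W$, and let $\sigma\in S$. The orbit space is compact and the quotient map is open. So there are a finite cover $U$ and a neighbourhood $S'$ of $\sigma$ such that each $S'\times\overline{U_i}$ lies in a member of $\W$. The pull-back of $\Phi$ to $S'\times G_U$ is isomorphic to the restriction of $\Phi$ over $S'$. It extends, with class $C^{\infty,r}$, to a neighbourhood of $S'\times\overline{G_U}$, so it is given by a smooth map $S'\to\Hom^r(G_U,H)$. Hence $\MM^r(G,H)$ presents the stack.

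\smallskip

(2) Let $r<\infty$ and $\varphi_0\in\Hom^r(G_U,H)$. By the definition of $\C^r$, there are $w_n\in\C^\infty(G_U)$ converging to $\varphi_0$ in $\C^r(G_U)$. By Lemma 3.1.3(b), for large $n$ the homomorphisms $R_2(w_n)$ lie in $\C^\infty(G_U)$. They converge in $\C^r(G_U)$ to $R_2(\varphi_0)=\varphi_0$.

\smallskip

(3) The first statement follows from Proposition 3.2.1(b). Suppose that $H$ is also proper. Let $W=U\sqcup V$, and let $\theta_n\in\Hom^r(G_W,H)$ be a sequence whose restrictions to $G_U$ and $G_V$ converge. As all the spaces are metrizable, it suffices to find a convergent subsequence.

The maps on objects $f_n$ converge in $\C^r(W)$ to some $f$. Let $g_0\in G_W$. Since $H$ is proper and \'etale, there are neighbourhoods $O$ of $f(sg_0)$ and $O'$ of $f(tg_0)$, and finitely many sections $\beta_i:O\to H$ of $s$ with disjoint open images, such that every arrow from $O$ to $O'$ lies in one of these images. Choose a ball $B\ni g_0$ with $\overline B\subset G_W$, $f(s\overline B)\subset O$ and $f(t\overline B)\subset O'$. As $B$ is connected, for large $n$ we have
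\[
\theta_n|_B=\beta_{i(n)}\circ f_n\circ s .
\]
Along a subsequence $i(n)$ is constant, and then $\theta_n|_B$ converges in $\C^r(B)$. Finitely many such balls cover $\overline{\Omega'}$, so a subsequence converges in $\C^r(\Omega')$. By Lemma 2.2.1 it converges in $\C^r(G_W)$, and the limit is a homomorphism.
\end{pf}

\subsection{Proof of Theorem 1.3}

We use one observation. Suppose that a Lie groupoid $\MM$ presents the stack, and let $y\in\MM_0$. Consider a family over an interval whose member at $0$ is isomorphic to $y$. Near $0$ it is isomorphic to the family given by some curve $\gamma$ in $\MM_0$. Since $s$ is a submersion, an arrow from $\gamma(0)$ to $y$ extends to a curve of arrows with source $\gamma$. Taking targets, we may assume that $\gamma(0)=y$.

(1) A family of maps to $\R$ amounts to an invariant function on $S\times M$ of class $C^{\infty,r}$. The orbit space is locally compact, Hausdorff, second countable and not compact. So there are points $x_i\in M$, $i\in\N$, whose orbits have a locally finite family of disjoint neighbourhoods in it. Integrating bump functions along the target fibres gives smooth invariant functions $f_i$ supported over these neighbourhoods, with $f_i(x_i)=1$.

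Evaluation at the points $x_i$ defines a smooth map $e:\MM_0\to\R^\N$. Let $y$ represent the zero function. The observation, applied to the families $\sigma\mapsto\sigma\sum_ic_if_i$, shows that $de_y$ is onto. If $\MM_0$ were a Banach manifold, the open mapping theorem would make $\R^\N$ normable, which it is not.

(2) Let $G$ be the group $\Z$. Let $H$ be the action groupoid of $\Z$ on $\R^2$, with generator $(x_1,x_2)\mapsto(e^{x_2}x_1,x_2)$. Locally, a family consists of an integer $n$ and a smooth map from $S$ to the fixed set of the $n$-th power of the generator. The integer is locally constant and invariant under isomorphisms. For $n=1$ the fixed set is $\{x_1x_2=0\}$, on which $\Z$ acts trivially.

So on the open part of $\MM_0$ where $n=1$, we get a smooth map $e=(e_1,e_2)$ to $\R^2$ with $e_1e_2=0$. Let $y$ lie over the origin. The observation, applied to the two axes, shows that $de_y$ is onto. Take a curve through $y$ whose velocity is sent to $(1,1)$. Along it $e_1e_2=\sigma^2+o(\sigma^2)$, a contradiction. \hfill$\Box$

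\subsection{Proof of Theorem 1.4}

Now let $G\toto M$, $H\toto N$ and $X$ be as in Theorem 1.4. Write $C(A,E)$ for the space of continuous maps with the compact-open topology. For Hausdorff $A$ and arbitrary $E$, we use the following facts.
\begin{itemize}
\item[(i)] Composition with a fixed continuous map, on either side, is continuous. The functor $C(A,\cdot)$ preserves subspaces and finite products.
\item[(ii)] If $A$ is a finite union of closed sets $A_i$, then $C(A,E)$ embeds in $\prod_iC(A_i,E)$.
\item[(iii)] If $A$ is compact and $p:E\to E'$ is a local homeomorphism, then so is $p_*:C(A,E)\to C(A,E')$.
\end{itemize}
The first two are standard. For (iii), let $\zeta_0\in C(A,E)$. Cover $A$ by finitely many compact sets $A_i$ such that $\zeta_0(A_i)$ lies in an open set $E_i$ on which $p$ is injective. Then $p_*$ maps $\{\zeta:\zeta(A_i)\subset E_i\text{ for all }i\}$ bijectively onto the open set $\{f:f(A_i\cap A_j)\subset p(E_i\cap E_j)\text{ for all }i,j\}$. The inverse is continuous by (i) and (ii).

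A \emph{compact cover} is a collection $K=\{K_\alpha\}$ of nonempty compact subsets of $M$ such that the union of the interiors meets every orbit, and the images in $X$ form a locally finite family. All index sets are taken inside one sufficiently large set. The image of a compact set in $X$ meets only finitely many of these images.

Every collection of open sets meeting all orbits is refined by a compact cover. Indeed, $X$ is locally compact and paracompact, so it is covered by compact sets which have a locally finite family of open neighbourhoods. Cover each of them by the images of the interiors of finitely many small compact sets lying over its neighbourhood.

Let $\Hom(G_K,H)$ be the set of continuous homomorphisms. We topologize it as a subspace of the \emph{box} product
\[
\prod_{\alpha,\beta}C\big(t^{-1}(K_\alpha)\cap s^{-1}(K_\beta),H\big).
\]
A map between subspaces of box products is continuous if each coordinate of the value is a continuous function of finitely many coordinates of the argument, and each coordinate of the argument is used only finitely often. For the maps below, both finiteness conditions follow from the local finiteness of the covers.

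\begin{stmt}{Lemma 3.4.1}
For compact covers $K$ and $L$, restriction $\Hom(G_{K\sqcup L},H)\to\Hom(G_K,H)$ is a local homeomorphism.
\end{stmt}

\begin{pf}
Write each $L_\beta$ as a finite union of compact sets $A_i$, $i\in I_\beta$, each of which carries a continuous section $b_i:A_i\to G$ of $s$ with $t\circ b_i$ mapping into a single $K_{\alpha(i)}$. We take the sets $I_\beta$ disjoint, and regard the values of $b_i$ as arrows from $L_\beta$ to $K_{\alpha(i)}$.

To a homomorphism $\theta$ assign $\varphi=\theta|_{G_K}$ and the functions $\zeta_i=\theta\circ b_i\in C(A_i,H)$. They satisfy
\begin{gather*}
t\circ\zeta_i=\varphi\circ t\circ b_i,\tag{3.4.1}\\
\zeta_j=\varphi(b_jb_i^{-1})\,\zeta_i\quad\text{on }A_i\cap A_j,\quad i,j\in I_\beta.\tag{3.4.2}
\end{gather*}
Conversely, such data come from a unique $\theta$. On arrows from $A_i$ to $K$, and from $A_i$ to $A_j$, it is given respectively by
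\[
\theta(g)=\varphi(gb_i^{-1})\,\zeta_i,\qquad \theta(g)=\zeta_j^{-1}\,\varphi(b_jgb_i^{-1})\,\zeta_i .
\]
Here $b_i,\zeta_i$ are evaluated at $s(g)$, and $b_j,\zeta_j$ at $t(g)$. These formulas agree on overlaps by (3.4.2). By (i) and (ii), the correspondence is a homeomorphism when the data carry the box topology.

Fix $\theta^0=(\varphi^0,(\zeta_i^0))$. By (iii), each $\zeta_i^0$ has an open neighbourhood $\mathcal N_i$ which $t_*$ maps homeomorphically onto an open set. So for $\varphi$ near $\varphi^0$, equation (3.4.1) has a unique solution $\zeta_i\in\mathcal N_i$, and it depends continuously on $\varphi$.

The two sides of (3.4.2) are then lifts through $t$ of the same function $\varphi\circ t\circ b_j$ on $A_i\cap A_j$. They depend continuously on $\varphi$, and they agree for $\varphi=\varphi^0$. By (iii) for $A_i\cap A_j$, they agree for $\varphi$ near $\varphi^0$.

Each coordinate of $\varphi$ has been subjected to only finitely many open conditions. Hence all the conditions hold on one open neighbourhood $\mathcal V$ of $\varphi^0$. Restriction maps the open set $\{\theta:\varphi\in\mathcal V,\ \zeta_i\in\mathcal N_i\text{ for all }i\}$ homeomorphically onto $\mathcal V$.
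\end{pf}

\begin{pf}[Proof of Theorem 1.4]
(1) Let $\MM(G,H)$ have objects $\bigsqcup_K\Hom(G_K,H)$ and arrows $\bigsqcup_{K,L}\Hom(G_{K\sqcup L},H)$. Target and source are the two restrictions, and multiplication is given by (2.2.1). Using sections $b_i$ as in the lemma, we see from (i) and (ii) that multiplication is continuous. Unit and inverse are continuous by (i). By Lemma 3.4.1, the groupoid is \'etale.

Restriction to the interiors $K^\circ$ defines a functor to the groupoid of maps. It is essentially surjective, because compact covers refine any given open collection. To see that it is fully faithful, let $\varphi$ and $\psi$ be defined on $G_K$ and $G_L$, and let $\theta$ be an isomorphism between their restrictions. Any extension of $\theta$, $\varphi$ and $\psi$ to $G_{K\sqcup L}$ must satisfy (2.2.2), with $b$ and $b'$ arrows of $G_K$ or $G_L$ which end in the interiors. The right-hand side does not depend on the choice of these arrows, and they can be taken locally from continuous sections. So (2.2.2) does define a continuous homomorphism extending $\theta$, $\varphi$ and $\psi$.

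Now replace $G$ or $H$ by its linking groupoid with a Morita equivalent groupoid which satisfies the same hypotheses. The linking groupoid satisfies them too. Then $\MM(G,H)$ is the restriction of the new mapping groupoid to an open set of objects. This set meets every orbit, by the argument in \S2.2. So the Morita class is unchanged.

\smallskip

(2) Let $N=\bigsqcup_iN_i$, where $H$ restricts over $N_i$ to the action groupoid of a discrete group $\Gamma_i$. For a compact cover $K$ and an assignment $\alpha\mapsto i(\alpha)$, let
\[
\mathcal O=\{\varphi\in\Hom(G_K,H):\varphi(K_\alpha)\subset N_{i(\alpha)}\text{ for all }\alpha\}.
\]
These sets are open and pairwise disjoint. Every object is isomorphic to one in some $\mathcal O$, as one sees by passing to a finer compact cover.

Apply the description in Lemma 3.4.1 with $L=K$, the $A_i$ being the $K_\alpha$ and the $b_i$ being units. An arrow with both ends in $\mathcal O$ then consists of its target $\varphi$ and of continuous maps $\zeta_\alpha:K_\alpha\to\Gamma_{i(\alpha)}\times N_{i(\alpha)}$ with $t\circ\zeta_\alpha=\varphi|_{K_\alpha}$. Each $\zeta_\alpha$ is determined by $\varphi$ and by its first component, which is arbitrary. So the space of these arrows is $\Gamma\times\mathcal O$, where
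\[
\Gamma=\prod_\alpha C(K_\alpha,\Gamma_{i(\alpha)}).
\]
Each factor is discrete because $K_\alpha$ is compact, and a box product of discrete spaces is discrete. Composition of arrows corresponds to the pointwise product in $\Gamma$. Hence the restriction of $\MM(G,H)$ to $\mathcal O$ is the action groupoid of the discrete group $\Gamma$, acting by conjugation.

\smallskip

(3) If $X$ is compact, then compact covers are finite and $G_K$ is locally compact Hausdorff. So continuous maps $S\to\Hom(G_K,H)$ are the same as continuous homomorphisms $S\times G_K\to H$, and likewise for $K\sqcup L$. The proof of full faithfulness in (1) applies unchanged with the parameter $S$.

Given a family over $\W$ and a point $\sigma\in S$, compactness of $X$ provides a compact cover $K$ and a neighbourhood $S'$ of $\sigma$ such that each $S'\times K_\alpha$ lies in a member of $\W$. Over $S'$, the family is then isomorphic to one given by a continuous map $S'\to\Hom(G_K,H)$. Hence $\MM(G,H)$ presents the stack.
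\end{pf}

\end{document}
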